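\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\bY}{\mathbf{Y}}
\renewcommand{\Re}{\mathrm{Re}}
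\numberwithin{equation}{section}

\title[Universality and rigidity of Weil zeta functions]{Universality and rigidity of \\ Weil representation zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weil representation zeta function $\zeta_G$ counts the absolutely irreducible representations of a group $G$ over all finite fields. Corob Cook, Kionke and Vannacci asked for which groups its Euler factors are rational or satisfy the Weil conjectures, and which properties of $G$ it detects.

We show that every finitely generated residually finite group embeds in another such group whose Euler factors are rational of bounded degree and satisfy the Riemann hypothesis. It also embeds in one whose zeta function is meromorphic on the whole plane, with one zero and one pole. Both results come from a realisation theorem, which prescribes all Euler factors of a finitely generated group exactly.

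In the opposite direction, a finitely generated residually finite group is virtually abelian if and only if $\zeta_G$ is a finite product of Hasse--Weil zeta functions, and $\zeta_G$ determines whether such a group has polynomial growth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Counting problems in group theory are often encoded in a Dirichlet series, in the hope that good behaviour of the series reflects the structure of the group; see \cite{LS} for the case of subgroups. Corob Cook, Kionke and Vannacci \cite{CCKV} introduced such a series for representations over finite fields. Let $r^*(G,\F_q,n)$ be the number of isomorphism classes of absolutely irreducible $n$-dimensional representations of $G$ over $\F_q$. The group has \emph{UBERG} if $r^*(G,\F_q,n)\le q^{cn}$ for some $c$ and all $q$ and $n$. Its \emph{Weil representation zeta function} is $\zeta_G=\prod_p\zeta_{G,p}$, where
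\[
 \zeta_{G,p}(s)=\exp\Bigl(\sum_{n,j\ge1}\frac{r^*(G,\F_{p^j},n)}{j}\,|\mathbb P^{n-1}(\F_{p^j})|\,t^{nj}\Bigr),\qquad t=p^{-s}.
\]
The local factors are defined, as power series in $t$, for every finitely generated group. If $G$ has UBERG, then the product converges in a half-plane. For large integers $k$ the value $\zeta_G(k)^{-1}$ is then the probability that $k$ random elements generate the completed group ring as a module \cite[Theorem A]{CCKV}.

It is shown in \cite{CCKV} that the local factors are rational for finitely generated virtually abelian groups and for two lamplighter groups. That paper asks for a description of the groups with rational local factors, and more generally when these factors satisfy the Weil conjectures. Its stated aim is to find out which properties of $G$ are detected by $\zeta_G$. The subsequent papers \cite{Kionke,JK} concern the abscissa of convergence of procyclic groups. Here we treat the general questions, for arbitrary finitely generated groups.

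By the \emph{Weil conjectures} for $G$ we mean the following three statements.
\begin{enumerate}
\item[(W1)] Every $\zeta_{G,p}$ is a rational function of $t$.
\item[(W2)] The degrees of their numerators and denominators are bounded independently of $p$.
\item[(W3)] Every reciprocal zero or pole of $\zeta_{G,p}$, as a function of $t$, is an algebraic integer whose complex conjugates all have the same absolute value $p^w$. Here $w$ lies in a finite subset of $\Q$ that is independent of $p$.
\end{enumerate}
Fractional values of $w$ occur already for finite groups. Finitely generated virtually abelian groups satisfy all three statements, by \eqref{eq:HW} below and the theorems of Dwork, Bombieri and Deligne. One might expect them to force a group to be small. In Section~\ref{sec:weil} we show that they do not.

\begin{thmABC}\label{thm:weil}
Every finitely generated residually finite group $L$ embeds in a finitely generated residually finite UBERG group $G$ satisfying \textup{(W1)}, \textup{(W2)} and \textup{(W3)}. If $L$ is perfect and has UBERG, then $G$ can be chosen to have $L$ as a direct factor.
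\end{thmABC}

Thus, among finitely generated residually finite groups, the Weil conjectures imply no non-trivial property that passes to subgroups. The same is true of meromorphic continuation, as we prove in Section~\ref{sec:mero}.

\begin{thmABC}\label{thm:mero}
Let $L$ be a finitely generated residually finite group. For every sufficiently large real number $\alpha$, the group $L$ embeds in a finitely generated residually finite UBERG group $G$ which satisfies \textup{(W1)} and \textup{(W3)}, has abscissa of convergence $\alpha$, and has
\[
 \zeta_G(s)=\frac{s-\alpha+1}{s-\alpha}\,e^{g(s)}
\]
for an entire function $g$. If $L$ is perfect and has UBERG, then $G$ can be chosen to have $L$ as a direct factor.
\end{thmABC}

Both theorems follow from a solution of the inverse problem for $\zeta_G$. The absolutely irreducible $n$-dimensional representations of a finitely generated group $\Gamma$ are parametrised by a scheme $M_n(\Gamma)$ of finite type over $\Z$. Write $\zeta_Y$ for the Hasse--Weil zeta function of a scheme $Y$. For $G=\Z\times\Gamma$ and $Y_n=M_n(\Gamma)$, Lemma~\ref{lem:timesZ} gives
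\begin{equation}\label{eq:shape}
 \zeta_G(s)=\prod_{n\ge1}\frac{\zeta_{Y_n}(ns-n)}{\zeta_{Y_n}(ns)}.
\end{equation}
The next theorem, proved in Section~\ref{sec:realise}, is a converse. Under mild conditions, every product of this shape with regular growth comes from a finitely generated group.

\begin{thmABC}\label{thm:realise}
Let $H$ be a finitely generated perfect UBERG group, let $b$ be a sufficiently large integer and put $n_0=250b$. Let $(Y_n)_{n\ge1}$ be separated schemes of finite type over $\Z$ with $Y_n=M_n(H)$ for $n<n_0$. Assume that for all $n\ge n_0$:
\begin{enumerate}[\rm(i)]
\item $Y_n\otimes\Q$ has a locally closed subvariety isomorphic to a non-empty open subset of an affine space of dimension at least $6bn$;
\item $|Y_n(\F_p)|\ge p^{6bn}$ for all primes $p$, and $|Y_n(\F_q)|\le q^{8bn}$ for all prime powers $q$;
\item $|Y_n(\F_{2^j})|$ is even whenever $nj$ is odd.
\end{enumerate}
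Then there is a finitely generated residually finite group $K$ such that $G=\Z\times H\times K$ has UBERG and \eqref{eq:shape} holds, Euler factor by Euler factor.
\end{thmABC}

Condition (iii) holds for the moduli schemes of every group, by Lemma~\ref{lem:fong}. The closest earlier results prescribe a single invariant. In \cite[Theorem E]{CCKV} this is the abscissa of convergence of a profinite group. In the work of Kapovich and Millson \cite{KM} and of I.~Rapinchuk \cite{Rap} it is a character variety in one fixed dimension. Theorem~\ref{thm:realise} controls all dimensions and all characteristics at once. The group $K$ is assembled from Chevalley groups over finitely generated rings, by means of the frames of Kassabov and Nikolov \cite{KN}. The main point is that the representations inserted in one dimension create so few others that these can be absorbed at later stages.

Despite this flexibility, $\zeta_G$ does recognise the smallest groups. We prove the following in Section~\ref{sec:rigid}.

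\begin{thmABC}\label{thm:rigid}
Let $G$ be a finitely generated residually finite group.
\begin{enumerate}[\rm(i)]
\item $G$ is virtually abelian if and only if almost all Euler factors of $\zeta_G$ agree with those of a finite product $\prod_i\zeta_{X_i}(m_is)^{\pm1}$, where the $X_i$ are schemes of finite type over $\Z$ and the $m_i$ are positive integers.
\item If $N$ is a finitely generated virtually nilpotent group and $\zeta_{G,p}=\zeta_{N,p}$ for almost all $p$, then $G$ is virtually nilpotent.
\end{enumerate}
\end{thmABC}

By Gromov's theorem, part (ii) says that $\zeta_G$ detects polynomial growth. The later steps of its proof follow the pattern of the work of Lubotzky, Mann and Segal on polynomial subgroup growth; see \cite[Chapter 5]{LS}.

We do not claim that our groups are finitely presented, or that the function in Theorem~\ref{thm:mero} has finite order. Rationality within narrower classes, such as linear or soluble groups, is not addressed. The classification of finite simple groups enters through \cite{JP} and through the Schreier conjecture.

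\vspace*{1em}

\noindent\textit{Notation.}
The letters $p$ and $\ell$ denote primes and $q$ denotes a prime power. ``Almost all'' means all but finitely many. Schemes are separated and of finite type over $\Z$, representations are finite-dimensional, and $[g,h]=ghg^{-1}h^{-1}$.

\section{Zeta functions and moduli schemes}\label{sec:moduli}

For a scheme $X$, let $\pi_j(X,p)$ be the number of closed points with residue field $\F_{p^j}$, and put
\[
 Z_p(X,t)=\exp\Bigl(\sum_{j\ge1}|X(\F_{p^j})|\frac{t^j}{j}\Bigr)=\prod_{j\ge1}(1-t^j)^{-\pi_j(X,p)}.
\]
For fixed $X$ and $n$, the functions $Z_p(X,t^n)$ have the properties (W1), (W2) and (W3) by \cite{Dwork,Bombieri,Deligne}.

Let $G$ be finitely generated. There is a scheme $M_n(G)$ whose $\Fbar_p$-points correspond to the isomorphism classes of irreducible $n$-dimensional representations of $G$ over $\Fbar_p$, compatibly with the Frobenius action \cite{Procesi,Nakamoto}. Such a representation has finite image, and it is realisable over $\F_q$ exactly when its class is fixed by the $q$-Frobenius. Hence $|M_n(G)(\F_q)|=r^*(G,\F_q,n)$ and
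\begin{equation}\label{eq:HW}
 \zeta_{G,p}(s)=\prod_{n\ge1}Z_p\bigl(M_n(G)\times\mathbb P^{n-1},t^n\bigr).
\end{equation}
If $G$ has an abelian subgroup of index $k$, then the factors with $n>k$ are trivial.

For a sequence $\bY=(Y_n)_{n\ge1}$ of schemes, we write
\[
 f_p(\bY,t)=\prod_{n\ge1}Z_p(Y_n,t^n)=\prod_{m\ge1}(1-t^m)^{-e_m(\bY,p)},
 \qquad e_m(\bY,p)=\sum_{nj=m}\pi_j(Y_n,p).
\]
When $Y_n=M_n(G)$ for all $n$, we write $f_p(G,t)$ and $e_m(G,p)$. Thus $e_m(G,p)$ counts the Frobenius orbits of irreducible representations over $\Fbar_p$ for which the length of the orbit times the dimension is $m$.

\begin{lem}\label{lem:timesZ}
For every finitely generated group $\Gamma$ we have
\[
\zeta_{\Z\times\Gamma,p}(s)=f_p(\Gamma,pt)/f_p(\Gamma,t).
\]
\end{lem}
\begin{proof}
We have $r^*(\Z\times\Gamma,\F_q,n)=(q-1)\,r^*(\Gamma,\F_q,n)$ and $(q-1)|\mathbb P^{n-1}(\F_q)|=q^n-1$. Now compare logarithms.
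\end{proof}

\begin{lem}\label{lem:fong}
If $nj>1$ is odd, then $\pi_j(M_n(G),2)$ is even.
\end{lem}
\begin{proof}
Duality is an involution on the set of Frobenius orbits of length $j$ in $M_n(G)(\Fbar_2)$. A fixed orbit has odd length, so it contains a self-dual representation. By Fong's lemma \cite[Chapter 2]{Navarro}, a self-dual irreducible representation of odd dimension in characteristic $2$ is trivial. Hence no orbit is fixed.
\end{proof}

The next lemma lets us subtract one scheme from another.

\begin{lem}\label{lem:subtract}
Let $X$ and $Y$ be schemes, and let $k\ge\dim Y_\Q+2$. Suppose that $Y_\Q$ has a locally closed subvariety isomorphic to a non-empty open subset of $\A^l_\Q$, where $l>\dim X_\Q$. Then there is a closed subscheme $X'\subseteq\A^k_\Z$ such that
\[
|X'(\F_q)|=|Y(\F_q)|-|X(\F_q)|
\]
for all powers $q$ of almost all primes.
\end{lem}
\begin{proof}
Call two $\Q$-varieties, or constructible subsets of such, \emph{equivalent} if they have finite partitions into reduced locally closed pieces which are isomorphic in pairs. The isomorphisms spread out, so equivalent varieties have the same point counts in almost all characteristics.

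We claim that a variety $V$ of dimension less than $l$ is equivalent to a constructible subset of any non-empty open set $U\subseteq\A^l_\Q$. By the primitive element theorem, some irreducible non-empty open subset of $V$ is isomorphic to a locally closed subvariety $V_0\subseteq\A^l_\Q$. As $\Q^l$ is Zariski dense, we can translate $V_0$ so that it meets $U$, and then shrink it so that $V_0\subseteq U$. The claim follows by noetherian induction, applied to the rest of $V$ and the non-empty open set $U\setminus\overline{V_0}$.

By the claim, $X_\Q$ is equivalent to a constructible subset of $Y_\Q$. By the claim again, the complement of this subset is equivalent to a constructible subset of $\A^{k-1}_\Q$. Write the latter as a disjoint union of finitely many sets $V_i\cap\{h_i\ne0\}$, with $V_i$ closed and $h_i$ a polynomial. These are isomorphic to the pairwise disjoint closed sets $\{(x,y)\mid x\in V_i,\ yh_i(x)=1\}$ in $\A^k_\Q$. Let $X'$ be the closure of their union in $\A^k_\Z$.
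\end{proof}

\section{Products of Chevalley groups}\label{sec:blocks}

In this section we construct the groups needed for Theorem~\ref{thm:realise} and estimate their numbers of representations.

\subsection{Frames}

Kassabov and Nikolov \cite{KN} constructed a finitely generated subgroup $\Lambda$ of $\prod_{r\ge5}\Alt(r)$ which contains $\bigoplus_r\Alt(r)$ and has $\prod_r\Alt(r)$ as its profinite completion. We fix such a group. Note that $\Lambda/\bigoplus_r\Alt(r)$ has no non-trivial finite quotient. We need their gluing lemma for factors which may be infinite.

Let $(B_i)_{i\in I}$ be groups, and suppose that $B_i$ is generated by the images of $k$ homomorphisms $\phi_{i1},\dots,\phi_{ik}\colon\Alt(r_i)\to B_i$, where $r_i\ge5$. Suppose also that $I=I_1\sqcup I_2\sqcup I_3$, where $i\mapsto r_i$ is injective on each $I_l$. Every family $(\phi_{ij})_{i\in I_l}$ defines a homomorphism $\Lambda\to\prod_{i\in I_l}B_i$. Let $K\le\prod_{i\in I}B_i$ be generated by these $3k$ images of $\Lambda$.

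\begin{lem}\label{lem:frame}
The group $K$ contains $\bigoplus_iB_i$. Every homomorphism from $K$ to a finite group factors through the projection onto a finite subproduct.
\end{lem}
\begin{proof}
The first statement is clear. Let $\theta$ be a homomorphism from $K$ to a finite group. For all $i$ outside a finite set $J$, it kills every $\phi_{ij}(\Alt(r_i))$, and hence $B_i$. We have $K=\prod_{i\in J}B_i\times K'$, where $K'$ is the kernel of the projection. The group $K'/\bigoplus_{i\notin J}B_i\cong K/\bigoplus_iB_i$ is generated by quotients of $\Lambda/\bigoplus_r\Alt(r)$, so it has no non-trivial finite quotient. Hence $\theta(K')=1$.
\end{proof}

\begin{prop}\label{prop:embed}
Every finitely generated residually finite group $L$ embeds in a finitely generated, residually finite, perfect UBERG group.
\end{prop}
\begin{proof}
Choose finite $L$-sets $\Omega_1,\Omega_2,\dots$ on whose union $L$ acts faithfully. Since $\Lambda$ is finitely generated and transitive in every coordinate, the coordinates of some $\lambda\in\Lambda$ have supports of unbounded size. So there are $r_1<r_2<\cdots$ such that $\lambda_{r_i}$ moves some set of size $|\Omega_i|$ off itself. Identify this set with $\Omega_i$. We obtain an embedding $\tau\colon L\to\prod_r\Sym(r)$, which is trivial in the remaining coordinates.

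The map $\iota(h)=\tau(h)\cdot\lambda\tau(h)\lambda^{-1}$ is an injective homomorphism. In each coordinate, $\iota(h)$ has the same cycle type as $[\tau(h),\lambda]$. Hence $\iota(h)$ is a product of a conjugate of $\lambda$ and a conjugate of $\lambda^{-1}$ in $\prod_r\Sym(r)$. It follows that $\iota(L)$ lies in a group $H$ generated by finitely many conjugates of $\Lambda$. By Lemma~\ref{lem:frame}, $\widehat H=\prod_r\Alt(r)$. In particular $H$ is perfect.

A non-trivial irreducible representation of $\Alt(r)$ has dimension at least $r/3$ in every characteristic \cite[\S5.3]{KL}, and there are at most $2^r$ of them. An irreducible representation of $H$ of dimension $N$ over $\Fbar_p$ is a tensor product of such representations, for distinct values of $r$ with sum at most $3N$. Hence $r^*(H,\F_q,N)\le2^{6N}$.
\end{proof}

\subsection{Blocks}

Let $\mathbf G_\Phi$ be the simply connected Chevalley group scheme with root system $\Phi$. For a commutative ring $R$, let $E(\Phi,R)\le\mathbf G_\Phi(R)$ be generated by the root elements $x_\alpha(\xi)$, and let $\St(\Phi,R)$ be the Steinberg group.

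\begin{defn}
A \emph{block of degree} $n\ge250$ is a group $E(\Phi,R)$, where $R$ is generated as a ring by at most $n^2/25$ elements and one of the following holds:
\begin{enumerate}[(a)]
\item $\Phi=\mathsf A_{n-1}$ (a \emph{linear} block);
\item $\Phi=\mathsf D_{n/2}$, or $\Phi=\mathsf B_{(n-1)/2}$ and $2\in R^\times$ (an \emph{orthogonal} block).
\end{enumerate}
A \emph{system} is a family of blocks with at most one linear and at most one orthogonal block of each degree.
\end{defn}

Blocks are residually finite, because finitely generated commutative rings are. Put $r=n$ for a linear block and $r=\lfloor n/2\rfloor$ for an orthogonal block. The roots $\varepsilon_i-\varepsilon_j$ with $i,j\le r$ give a homomorphism $\SL_r\to\mathbf G_\Phi$. We write $x_{ij}(\xi)$ for the images of the elementary matrices.

\begin{lem}\label{lem:generate}
Every block is generated by $20$ homomorphic images of $\Alt(r)$.
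\end{lem}
\begin{proof}
We use repeatedly that $\langle X,uXu^{-1}\rangle$ contains $[g,u]$ for every $g$ in a subgroup $X$. Let $X_0$ be the image of the group of even permutation matrices, and put $x_{ij}=x_{ij}(1)$.

For $u=x_{12}$, the group $X_1=\langle X_0,uX_0u^{-1}\rangle$ contains all $x_{ij}x_{kl}^{-1}$. So it contains $[x_{12}x_{45}^{-1},x_{23}x_{45}^{-1}]=x_{13}$, and hence every $x_{ij}$.

Put $k=\lfloor r/2\rfloor\ge n/5$. Choose ring generators $\xi_{ij}$ of $R$, for $1\le i,j\le k$, and let $u=\prod_{i,j}x_{i,k+j}(\xi_{ij})$. For $i',j'\le k$ with $i'\ne i$ and $j'\ne j$, we have
\[
 \bigl[[x_{i'i},u],x_{k+j,k+j'}\bigr]=x_{i',k+j'}(\xi_{ij}).
\]
Since $[x_{12}(\xi),x_{23}(\eta)]=x_{13}(\xi\eta)$, the group $X_2=\langle X_1,uX_1u^{-1}\rangle$ contains $x_{ij}(\xi)$ for all $i\ne j$ and all $\xi\in R$. It is generated by four conjugates of $X_0$. This settles the linear case.

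In the orthogonal case we have
\begin{align*}
 [x_{31}(\xi),x_{\varepsilon_1+\varepsilon_2}(1)]&=x_{\varepsilon_2+\varepsilon_3}(\pm\xi),\\
 [x_{21}(\xi),x_{\varepsilon_1}(1)]&=x_{\varepsilon_2}(\pm\xi)\,x_{\varepsilon_1+\varepsilon_2}(\pm\xi)\qquad\text{(in type $\mathsf B$)},
\end{align*}
and similarly for the negative roots. So the block is generated by $X_2$ and its conjugates under $x_{\pm(\varepsilon_1+\varepsilon_2)}(1)$ and, in type $\mathsf B$, under $x_{\pm\varepsilon_1}(1)$.
\end{proof}

In a system, each value of $r$ occurs at most three times. So Lemma~\ref{lem:frame} applies to every system, with $k=20$. In particular, there is an absolute constant $d$ such that the direct product of any finite system is $d$-generated.

\subsection{Counting representations}

Let $H$ be a finitely generated perfect group, let $B$ be the product of a finite system, and put $\Gamma=H\times B$. Fix a prime $p$.

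A \emph{point} $y$ consists of a block $E(\Phi,R)$ of the system and a ring homomorphism $R\to\Fbar_p$. We write $n(y)$ for the degree of this block. For a $p$-restricted dominant weight $\lambda$, let $V(\lambda,y)$ be the pullback along $y$ of the irreducible $\mathbf G_\Phi(\Fbar_p)$-module of highest weight $\lambda$. We call $V(\lambda,y)$ \emph{basic} if this module is the natural module or its dual. Thus a point of an orthogonal block gives one basic representation of $\Gamma$, and a point of a linear block gives two. They have dimension $n(y)$. By \cite[Proposition 5.4.11]{KL},
\begin{equation}\label{eq:gap}
 \dim V(\lambda,y)\ge2n(y)\quad\text{if $\lambda\ne0$ and $V(\lambda,y)$ is not basic.}
\end{equation}
An irreducible representation of $B$ over $\Fbar_p$ has \emph{cross type} if every block $E(\Phi,R)$ has an ideal $I\subseteq R$ of finite index prime to $p$ such that all $x_\alpha(I)$ act trivially.

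\begin{lem}\label{lem:structure}
\begin{enumerate}[\rm(i)]
\item Every irreducible representation $\rho$ of $\Gamma$ over $\Fbar_p$ has a unique decomposition
\[
 \rho\cong\tau\otimes\psi\otimes\bigotimes_{y\in\Sigma}V(\lambda_y,y).
\]
Here $\tau$ is an irreducible representation of $H$, $\psi$ has cross type, $\Sigma$ is a finite set of points, and the $\lambda_y$ are non-zero $p$-restricted weights.
\item Let $\psi$ have cross type and dimension $N$. Then $\psi(B)$ has a nilpotent normal subgroup of index at most $2^{32N}$. If $\psi$ is non-trivial on a block of degree $n$, then $N>n$.
\end{enumerate}
\end{lem}
\begin{proof}
We use three facts about our root systems. First, a normal subgroup of finite index in $E(\Phi,R)$ contains all $x_\alpha(I)$ for some ideal $I$ of finite index \cite[Proposition 3.1]{RR}. Second, $\St(\Phi,-)$ preserves finite products of rings; see \cite{Stein} or the proof of \cite[Lemma 4.1]{RR}. Third, if $S$ is local, then $\St(\Phi,S)$ is a perfect central extension of $\mathbf G_\Phi(S)$ \cite[Theorem 2.13]{Stein}. So if $S$ is a finite local ring whose residue field $k$ has characteristic $\ell$, then
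\[
 N(S)=\ker\bigl(\St(\Phi,S)\to\mathbf G_\Phi(k)\bigr)
\]
is a central extension of a finite $\ell$-group. In particular $N(S)$ is nilpotent.

(i) Pull $\rho$ back to the product of $H$ and the Steinberg groups of the blocks. By the first two facts it factors through a finite product $H\times\prod_x\St(\Phi_x,S_x)$. Here $x$ runs over distinct maximal ideals of the rings of the blocks, and $S_x$ is a finite local quotient ring with residue field $k_x$. So $\rho\cong\tau\otimes\bigotimes_x\rho_x$ with uniquely determined irreducible factors.

Suppose that $k_x$ has characteristic $p$. The finite nilpotent group $\rho_x(N(S_x))$ is normal in an irreducible group, so it is a $p'$-group. Modulo scalars it is a $p$-group, so it consists of scalars. Thus $\rho_x$ gives a projective representation of $\mathbf G_{\Phi_x}(k_x)$. This group has trivial Schur multiplier \cite[Theorem 5.1.4]{KL} and $\St(\Phi_x,S_x)$ is perfect, so $\rho_x$ factors through $\mathbf G_{\Phi_x}(k_x)$. By Steinberg's tensor product theorem \cite[\S5.4]{KL}, it is in a unique way a tensor product of representations $V(\lambda_y,y)$ over the embeddings $y\colon k_x\to\Fbar_p$.

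Let $\psi$ be the tensor product of the remaining $\rho_x$. Since $\rho$ and all the other factors are representations of $\Gamma$, so is $\psi$, and it has cross type.

(ii) Write $\psi=\bigotimes_x\rho_x$ with all $\rho_x$ non-trivial, and put $N_x=\dim\rho_x$. Fix $x$, and let $n$ and $r$ be the parameters of its block. The elements $x_{1j}(\xi)$ with $2\le j\le r$ generate an abelian $p'$-subgroup $U\cong S_x^{r-1}$ of $\St(\Phi_x,S_x)$. Its normal closure is the whole group. So some non-trivial character $(\chi_2,\dots,\chi_r)$ of $U$ occurs in $\rho_x$, and we may assume $\chi_2\ne1$.

Conjugation by $\prod_{j\ge3}x_{j2}(\xi_j)$ multiplies each $\chi_j$ with $j\ge3$ by the character $a\mapsto\chi_2(\pm\xi_ja)$. This character is trivial only for $\xi_j$ in a proper ideal of $S_x$. Hence
\[
 N_x\ge|k_x|^{r-2}\ge|k_x|^{n/4}>n,
 \qquad\text{and so}\qquad
 |\mathbf G_{\Phi_x}(k_x)|\le|k_x|^{n^2}\le2^{16(\log_2N_x)^2}.
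\]
As $N=\prod_xN_x$, the image of $\prod_xN(S_x)$ has index at most $2^{16(\log_2N)^2}\le2^{32N}$ in $\psi(B)$.
\end{proof}

In particular, adding a block of degree $n$ to a system creates no new irreducible representations of dimension less than $n$. In dimension $n$ it creates exactly the basic representations of that block.

The next estimate drives the construction. It matters that $a$ is halved, and that $c$ does not depend on $a$.

\begin{prop}\label{prop:count}
Let $H$ be a finitely generated perfect UBERG group. There is a constant $c=c(H)$ with the following property. Let $a\ge1$, and let $B$ be the product of a finite system in which every block $E(\Phi,R)$ of degree $n$ satisfies $|\Hom(R,\F_q)|\le q^{an}$ for all $q$. Then $H\times B$ has at most $q^{(a/2+c)N}$ non-basic absolutely irreducible representations of dimension $N$ over $\F_q$.
\end{prop}
\begin{proof}
Let $q=p^j$, and decompose such a representation as in Lemma~\ref{lem:structure}. By uniqueness, $\tau$ and $\psi$ are defined over $\F_q$, and the set of pairs $(\lambda_y,y)$ is stable under the $q$-Frobenius. There are at most $q^{c_1N}$ choices for $\tau$, where $c_1$ depends only on $H$.

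To count the $\psi$, consider a simple $\F_pB$-module of dimension $m$ whose constituents over $\Fbar_p$ have cross type. The image $T\le\GL(m,p)$ of $B$ is irreducible and $d$-generated. By the P\'alfy--Wolf theorem \cite{Palfy,Wolf}, a completely reducible soluble subgroup of $\GL(m,p)$ has order at most $p^{9m/4}$. So Lemma~\ref{lem:structure}(ii) gives $|T|\le p^{35m}$. By \cite[Proposition 6.1]{JP}, there is an absolute constant $c'$ such that $\GL(m,p)$ has at most $p^{c'dm}$ conjugacy classes of $d$-generated irreducible subgroups. Hence there are at most $p^{(c'+35)dm}$ such modules. Every $\psi$ is one of at most $j$ constituents of such a module with $m\le Nj$. So there are at most $q^{c_2N}$ choices for $\psi$, with $c_2$ absolute.

We claim that $\sum_{y\in\Sigma}n(y)\le N/2$. If $|\Sigma|\ge2$, then the sum is at most half the product of the $n(y)$. If $\Sigma=\{y\}$ and $V(\lambda_y,y)$ is not basic, use \eqref{eq:gap}. If $\Sigma=\{y\}$ and $V(\lambda_y,y)$ is basic, then $\tau\otimes\psi$ is non-trivial, and it has dimension at least $2$ because $H\times B$ is perfect. This proves the claim.

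Define the size of a $q$-Frobenius orbit of pairs $(\lambda,y)$ to be its length times $n(y)$. An orbit of size $v$ is determined by a divisor $n$ of $v$, one of at most two blocks of degree $n$, a homomorphism from its ring to $\F_{q^{v/n}}$, and one of at most $p^n$ restricted weights. So there are at most $2vq^{av}p^v\le q^{(a+2)v}$ such orbits. There are at most $2^{N/2}$ sequences of positive integers with sum at most $N/2$. Hence there are at most $q^{(a+3)N/2}$ choices for the set of pairs, and $c=c_1+c_2+2$ will do.
\end{proof}

\section{Groups with prescribed zeta functions}\label{sec:realise}

In this section we prove Theorem~\ref{thm:realise}. At stage $n$ we insert the missing representations of dimension $n$. At almost all primes they form an algebraic family, and at the other primes we insert them one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
Let $b\ge c(H)+1$ and put $a=8b+1$. The bound in Proposition~\ref{prop:count} is then at most $q^{5bN}$. For the empty system this gives $|Y_n(\F_q)|\le q^{5bn}$ when $n<n_0$. With (ii) we obtain
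\begin{equation}\label{eq:ebound}
 e_m(\bY,p)\le mp^{8bm}\le p^{am}\qquad\text{for all $m$ and $p$.}
\end{equation}

Put $\Gamma_{n_0-1}=H$ and $P_{n_0-1}=\{2\}$. For $n\ge n_0$ we construct a finite set of primes $P_n\supseteq P_{n-1}$ and a group $\Gamma_n$. The group is the product of $\Gamma_{n-1}$, an orthogonal block of degree $n$, and possibly a linear block of degree $n$. The following will hold.
\begin{enumerate}[(a)]
\item The new rings satisfy $|\Hom(R,\F_q)|\le q^{an}$ for all $q$.
\item If $p\notin P_n$, then $r^*(\Gamma_n,\F_q,n)=|Y_n(\F_q)|$ for all powers $q$ of $p$.
\item If $p\in P_n$, then all basic representations of dimension $n$ over $\Fbar_p$ are defined over $\F_p$.
\item $e_n(\Gamma_n,p)=e_n(\bY,p)$ for all $p$.
\end{enumerate}
By the remark after Lemma~\ref{lem:structure}, later stages do not change the irreducible representations of dimension at most $n$. For the same reason, the equalities in (b) and (d) hold at all primes in dimensions below $n_0$.

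Suppose that $\Gamma=\Gamma_{n-1}$ has been constructed. It has no basic representation of dimension $n$, so $|M_n(\Gamma)(\F_q)|\le q^{5bn}$ for all $q$. By the Lang--Weil estimate, $\dim M_n(\Gamma)_\Q\le5bn$ and $\dim(Y_n)_\Q\le8bn$. By (i) and Lemma~\ref{lem:subtract}, there are a closed subscheme $X\subseteq\A^{an}_\Z$ and a finite set $P_n\supseteq P_{n-1}$ such that
\begin{equation}\label{eq:missing}
 |X(\F_q)|=|Y_n(\F_q)|-r^*(\Gamma,\F_q,n)\qquad\text{for all powers $q$ of all $p\notin P_n$.}
\end{equation}

For $p\in P_n$ put $k_p=e_n(\bY,p)-e_n(\Gamma,p)$. We claim that $k_p\ge0$. The number $e_n(\Gamma,p)$ counts Frobenius orbits of length $j$ of representations of dimension $n/j$, over all $j\mid n$. The number of non-basic orbits is at most
\[
 np^{5bn}\le p^{6bn}\le\pi_1(Y_n,p).
\]
A basic orbit has $j\ge2$ and $n/j\ge n_0$. If $p\in P_{n/j}$, there are no such orbits by (c). Otherwise there are at most $\pi_j(Y_{n/j},p)$ of them by (b). Summing over $j$ proves the claim. By \eqref{eq:ebound} we also have $k_p\le p^{an}$.

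If $n$ is odd, then $k_2$ is even. Indeed, $e_n(\Gamma,2)$ is even by Lemma~\ref{lem:fong}. The summand $\pi_j(Y_{n/j},2)$ of $e_n(\bY,2)$ is even by the same lemma if $n/j<n_0$, and by (iii) and M\"obius inversion otherwise.

Let $D$ be the product of the primes in $P_n$. If $n$ is even, we add the orthogonal block of degree $n$ over
\[
 R=\mathcal O(X)[1/D]\times\prod_{p\in P_n}(\F_p)^{k_p}.
\]
If $n$ is odd, we omit the factor at $p=2$, so that $2\in R^\times$. We then add the orthogonal block of degree $n$ over $R$ and the linear block of degree $n$ over $(\F_2)^{k_2/2}$.

Each of these rings is a quotient of the polynomial ring in $an$ variables over $\Z[1/D]\times\Z/D\Z$. This coefficient ring is generated by the element $(1/D,0)$, and it has exactly one homomorphism to each field. So (a) holds, and the rings have $an+1\le n^2/25$ generators, as required for a block. Property (b) follows from \eqref{eq:missing}, and (c) is clear. For $p\in P_n$ we have added exactly $k_p$ representations of dimension $n$, all defined over $\F_p$, which gives (d). For $p\notin P_n$, property (d) follows from (b) in all dimensions up to $n$. This completes the induction.

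Let $K$ be the group given by Lemma~\ref{lem:frame} for the system of all these blocks. It is finitely generated and residually finite. Every representation of $H\times K$ over a finite field factors through some $\Gamma_n$. So (d) gives $f_p(H\times K,t)=f_p(\bY,t)$ for all $p$, and \eqref{eq:shape} follows from Lemma~\ref{lem:timesZ}. Finally, \eqref{eq:ebound} gives
\[
 r^*(H\times K,\F_{p^j},n)\le\sum_{i\mid j}i\,e_{ni}(\bY,p)\le j^2p^{anj},
\]
so $\Z\times H\times K$ has UBERG.
\end{proof}

\section{Groups satisfying the Weil conjectures}\label{sec:weil}

In this section we prove Theorem~\ref{thm:weil}. We need a rational function which satisfies the Riemann hypothesis and is nevertheless an infinite product of zeta functions of large schemes. We use
\[
 W(x,t)=1+\frac{t}{(1-xt)^2}=\frac{1-(2x-1)t+x^2t^2}{(1-xt)^2}.
\]
For an integer $Q\ge2$, the reciprocal zeros of $W(Q,t)$ are the conjugate quadratic integers $Qe^{\pm i\theta}$, where $0<\theta<\pi$ and $2\sin(\theta/2)=Q^{-1/2}$.

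As $W\in1+t\,\Z[x][[t]]$, there are unique polynomials $y_n(x)=\sum_wc_{n,w}x^w\in\Z[x]$ such that $W=\prod_{n\ge1}\prod_w(1-x^wt^n)^{-c_{n,w}}$. Write $\log W=\sum_mu_m(x)t^m/m$. Then
\begin{equation}\label{eq:um}
 u_m(x)=\sum_{nj=m}n\,y_n(x^j),\qquad u_m(Q)=Q^m|1-e^{im\theta}|^2.
\end{equation}
Expanding $\log(1+t(1-xt)^{-2})$ shows that $u_m$ has leading term $m^2x^{m-1}$. By induction, $y_n$ has leading term $nx^{n-1}$. For $\nu\ge1$ put
\[
 W_\nu(x,t)=W(x,t)\prod_{n\le\nu}\prod_w(1-x^wt^n)^{c_{n,w}}.
\]

\begin{lem}\label{lem:baker}
Fix $\nu\ge100$. For all sufficiently large integers $Q$ we have
\[
 W_\nu(Q,t)=\prod_{m>\nu}(1-t^m)^{-d_m}
\]
with integers $d_m$ satisfying $Q^{0.9m}\le d_m\le Q^m$.
\end{lem}
\begin{proof}
Such an expansion with integers $d_m$ exists, since $W_\nu(Q,t)\in1+t^{\nu+1}\Z[[t]]$. Write $\log W_\nu(Q,t)=\sum_{m>\nu}N_mt^m/m$. Fix $m>\nu$ and put $j_0=\max(2,m/\nu)$. If $nj=m$ and $n\le\nu$, then $j\ge j_0$ and $y_n(Q^j)=O_\nu(Q^{m-j})$. Hence
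\[
 N_m=u_m(Q)+O_\nu(Q^{m-j_0}).
\]

We claim that $u_m(Q)\ge Q^{m-j_0+1}$ for all $m>\nu$, once $Q$ is large. If $m\le\sqrt Q$, then $m\theta\le\pi/2$. So $|1-e^{im\theta}|\ge|1-e^{i\theta}|=Q^{-1/2}$, and $u_m(Q)\ge Q^{m-1}$ by \eqref{eq:um}.

Now let $m>\sqrt Q$. The number $\gamma=e^{i\theta}$ has minimal polynomial $Qz^2-(2Q-1)z+Q$. So it is not a root of unity, and its logarithmic height is $\frac12\log Q$. Apply the theorem of Baker and W\"ustholz \cite{BW} to the linear forms $m\log\gamma-2k\log(-1)$ with $|k|\le m$. It gives $|1-\gamma^m|\ge Q^{-C\log m}$ for an absolute constant $C$. If $Q$ is large, then every $m>\sqrt Q$ satisfies $2C\log m\le m/\nu-1$. This proves the claim.

Since $j_0\le m/50$ and $u_m(Q)\le4Q^m$, we obtain $Q^{0.98m}\le N_m\le5Q^m$ for all $m>\nu$, once $Q$ is large. By M\"obius inversion $|md_m-N_m|\le10Q^{m/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weil}]
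If $L$ is perfect and has UBERG, put $H=L$. Otherwise let $H\ge L$ be given by Proposition~\ref{prop:embed}. Take $b$ and $n_0$ as in Theorem~\ref{thm:realise}. For a prime $p$ write $Q=p^{7b}$.

Let $n\ge n_0$. The polynomial $y_n(x^{7b})$ has degree $l=7b(n-1)>6bn$ and positive leading coefficient. Form a disjoint union of affine spaces over $\Z$ according to its positive terms. From one copy of $\A^l$, remove affine subspaces according to its negative terms, placed in distinct parallel hyperplanes. The resulting scheme $U_n$ satisfies condition (i) of Theorem~\ref{thm:realise}. For all powers $q$ of almost all primes it satisfies
\begin{equation}\label{eq:Un}
 q^{6bn}\le|U_n(\F_q)|=y_n(q^{7b})\le q^{7bn}.
\end{equation}

Call $\nu\ge n_0-1$ \emph{admissible} for an odd prime $p$ if the conclusion of Lemma~\ref{lem:baker} holds for $\nu$ and $Q$, and \eqref{eq:Un} holds for $n_0\le n\le\nu$ and all powers $q$ of $p$. Every $\nu$ is admissible for almost all $p$. Let $\nu(p)$ be the largest admissible $\nu\le p$, and let $d_m(p)$, for $m>\nu(p)$, be the corresponding exponents in Lemma~\ref{lem:baker}. Then $\nu(p)\to\infty$.

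This leaves finitely many \emph{exceptional} primes, including $2$. For these put $\nu(p)=n_0-1$ and $d_m(p)=2\kappa_m$, where $\kappa_m$ is the number of monic irreducible polynomials of degree $m$ over $\F_Q$. Again $Q^{0.9m}\le d_m(p)\le Q^m$ for $m\ge n_0$.

For $n\ge n_0$, we obtain $Y_n$ from $U_n$ as follows. At each of the finitely many primes with $\nu(p)<n$, delete the fibre and add $d_n(p)$ disjoint copies of $\operatorname{Spec}\F_p$. Put $Y_n=M_n(H)$ for $n<n_0$. The sequence $\bY$ satisfies the hypotheses of Theorem~\ref{thm:realise}, and in addition
\begin{equation}\label{eq:seven}
 |Y_n(\F_q)|\le q^{7bn}\qquad\text{for all $n$ and $q$.}
\end{equation}
For $n_0\le n\le\nu(p)$ we have $Z_p(Y_n,t^n)=\prod_w(1-Q^wt^n)^{-c_{n,w}}$. Therefore
\[
 f_p(\bY,t)=W_{n_0-1}(p^{7b},t)\prod_{n<n_0}Z_p(M_n(H),t^n)
\]
at every prime that is not exceptional. At an exceptional prime the first factor is replaced by $(1-Qt)^{-2}\prod_{m<n_0}(1-t^m)^{2\kappa_m}$. So the functions $f_p(\bY,t)$ have the properties (W1), (W2) and (W3). So do the functions $f_p(\bY,pt)/f_p(\bY,t)$, and by Theorem~\ref{thm:realise} these are the local factors of a group $G=\Z\times H\times K$ of the required kind.
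\end{proof}

\section{Groups with meromorphic zeta functions}\label{sec:mero}

In this section we prove Theorem~\ref{thm:mero}. The following lemma makes an Euler product meromorphic by inserting further factors. It is similar in spirit to the constructions of Helson zeta functions with prescribed zeros and poles \cite{Seip,BR,Andersson}. In our setting the multiplicities must be non-negative integers, and only a sparse set of prime powers is available. We carry the rounding errors forward, as in sigma--delta quantisation \cite{DD}.

\begin{lem}\label{lem:analytic}
Let $\beta>\beta_0\ge2$ and $n_0\ge1$. Let $\mu_0$ be a positive measure on $[0,\infty)$ with $\int e^{-\beta_0x}d\mu_0<\infty$, and put $F_0(s)=\exp\int e^{-sx}d\mu_0$. Then there are integers $0\le c_{p,m}\le p^{\beta m}$, indexed by odd primes $p$ and integers $m\ge n_0$, and an entire function $g$ such that
\[
 F_0(s)\prod_{p,m}(1-p^{-ms})^{-c_{p,m}}=\frac{e^{g(s)}}{s-\beta}\qquad(\Re\,s>\beta).
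\]
For each fixed $p$, and for each fixed $m$, only finitely many $c_{p,m}$ are non-zero.
\end{lem}
\begin{proof}
Let $k_0$ be a large integer. For $k\ge k_0$, put $I_k=[k,k+1)$ and $m_k=\lfloor\sqrt k\rfloor$. Divide $I_k$ into $k^5$ intervals $J_{k,i}$ of equal length. By the prime number theorem with its classical error term, the interval $[y,y+y(\log y)^{-12})$ contains a prime for all large $y$. So we can choose a \emph{node} $x_{k,i}=m_k\log p\in J_{k,i}$, with $p$ prime. Only the $c_{p,m}$ belonging to nodes will be non-zero, and we also denote them by $c_{k,i}$. As $m_k\to\infty$ and $\log p\ge\sqrt k$, the last assertion of the lemma will hold.

Let $\lambda$ be the measure $e^{\beta x}dx/x$ on $[k_0,\infty)$. We choose the $c_{k,i}$ by recursion on $k$, with $0\le c_{k,i}\le2\lambda(J_{k,i})$. Put
\[
 \omega_k=\sum_ic_{k,i}\delta_{x_{k,i}},\qquad
 \mu=\mu_0+\sum_{k,i}\sum_{l\ge2}\frac{c_{k,i}}{l}\,\delta_{lx_{k,i}}.
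\]
The logarithm of the left-hand side in the lemma is the Laplace transform of $\mu+\sum_k\omega_k$. At the same time we choose positive measures $\epsilon_k$ on $I_k$ of mass at most $k^5$, starting with $\epsilon_{k_0-1}=0$, such that
\[
 \sigma_k=\omega_k+(\mu-\lambda)|_{I_k}+\epsilon_k-\epsilon_{k-1}
\]
annihilates all polynomials of degree at most $k$.

Suppose this has been done below $k$. Then $\mu|_{I_k}$ is already determined. Each node has at most one multiple in $I_k$, so $\mu(I_k)=O(e^{\beta_0k}+e^{\beta k/2})$, with a constant independent of $k_0$. On real polynomials $P$ of degree at most $k$, consider the functional
\[
 \mathcal L(P)=\sum_i\int_{J_{k,i}}\bigl(P-P(x_{k,i})\bigr)d\lambda-\int_{I_k}P\,d\mu+\int P\,d\epsilon_{k-1}.
\]
Let $\|P\|$ be the supremum norm on $I_k$. Markov's inequality gives $\|P'\|\le2k^2\|P\|$. The extremal property of the Chebyshev polynomials gives $|P|\le6^k\|P\|$ on $I_{k-1}$. Since $\lambda(I_k)\ge e^{\beta k}/k$, it follows for large $k_0$ that
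\[
 |\mathcal L(P)|\le\bigl(2k^{-3}\lambda(I_k)+\mu(I_k)+k^56^k\bigr)\|P\|\le3k^{-3}\lambda(I_k)\|P\|.
\]
By Markov's inequality again, $|P|\ge\|P\|/2$ on a subinterval of $I_k$ of length $1/(4k^2)$. This subinterval contains at least $k^3/5$ nodes. Hence
\[
 |\mathcal L(P)|\le30k^{-6}\lambda(I_k)\sum_i|P(x_{k,i})|.
\]
By the Hahn--Banach theorem, $\mathcal L(P)=\sum_i\eta_iP(x_{k,i})$ with real numbers $\eta_i$ such that $|\eta_i|\le30k^{-6}\lambda(I_k)$. On the other hand $\lambda(J_{k,i})\ge e^{-\beta}k^{-5}\lambda(I_k)$. So for large $k_0$ the numbers $w_i=\lambda(J_{k,i})+\eta_i$ lie in $[0,2\lambda(J_{k,i})]$. Put
\[
 c_{k,i}=\lfloor w_i\rfloor,\qquad\epsilon_k=\sum_i(w_i-c_{k,i})\,\delta_{x_{k,i}}.
\]
Then $\sigma_k$ annihilates all polynomials of degree at most $k$, and the recursion is complete. Note that $c_{k,i}\le2\lambda(J_{k,i})\le e^{\beta x_{k,i}}$, which is the required bound.

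The measure $\sigma_k$ is supported in $[k-1,k+1]$ and has total variation $O(e^{\beta k})$. Subtracting from $e^{-sx}$ its Taylor polynomial of degree $k$ at $x=k$, we get
\[
 \Bigl|\int e^{-sx}d\sigma_k\Bigr|\ll e^{\beta k}\,e^{|s|(k+1)}\frac{|s|^{k+1}}{(k+1)!}.
\]
So $\sum_k\int e^{-sx}d\sigma_k$ is an entire function. For $\Re\,s>\beta$ the terms $\epsilon_k$ telescope. The contribution of $\mu|_{[0,k_0)}$ is entire. Hence the Laplace transforms of $\mu+\sum_k\omega_k$ and of $\lambda$ differ by an entire function. The latter transform has derivative $-e^{-k_0(s-\beta)}/(s-\beta)$, so it is the sum of $-\log(s-\beta)$ and an entire function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
Choose $H$ as in the proof of Theorem~\ref{thm:weil}, and put $\beta=\alpha-1$. If $\alpha$ is large, there is an integer $b$, large enough for Theorem~\ref{thm:realise}, with $7b+3\le\beta\le8b-1$. Let $\bY$ be the sequence constructed in the proof of Theorem~\ref{thm:weil}. By \eqref{eq:seven}, Lemma~\ref{lem:analytic} applies to $F_0(s)=\prod_pf_p(\bY,p^{-s})$ with $\beta_0=7b+2$.

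Form $Y_n'$ from $Y_n$ by adding $c_{p,n}$ disjoint copies of $\operatorname{Spec}\F_p$ for each $p$. This adds finitely many points, none of them in characteristic $2$, and $|Y'_n(\F_q)|\le q^{7bn}+q^{\beta n}\le q^{8bn}$. So $\bY'$ satisfies the hypotheses of Theorem~\ref{thm:realise}. Let $G=\Z\times H\times K$ be the resulting group.

The quotient $f_p(\bY',t)/f_p(\bY,t)$ is the finite product $\prod_m(1-t^m)^{-c_{p,m}}$. Hence $G$ satisfies (W1) and (W3). With $F(s)=\prod_pf_p(\bY',p^{-s})=e^{g(s)}/(s-\beta)$, we have
\[
 \zeta_G(s)=\frac{F(s-1)}{F(s)}=\frac{s-\alpha+1}{s-\alpha}\,e^{g(s-1)-g(s)}.
\]
The series for $\log\zeta_G$ converges for $\Re\,s>\alpha$, and $\zeta_G$ has a pole at $\alpha$. So the abscissa of convergence is $\alpha$.
\end{proof}

\section{Virtually abelian and virtually nilpotent groups}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}. The first step is to separate the dimensions in \eqref{eq:HW}.

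\begin{lem}\label{lem:serre}
Suppose that $f_p(\bY,t)=f_p(\bY',t)$ for almost all $p$. Then for each $n$ we have $Z_p(Y_n,t)=Z_p(Y'_n,t)$ for almost all $p$.
\end{lem}
\begin{proof}
By induction on $n$, we may cancel the factors of index less than $n$ at almost all primes. The coefficient of $t^n$ then gives $|Y_n(\F_p)|=|Y'_n(\F_p)|$ for almost all $p$. By \cite[Theorem 1.3]{Serre}, this implies $|Y_n(\F_q)|=|Y'_n(\F_q)|$ for all powers $q$ of almost all primes.
\end{proof}

By a \emph{character} of a group we now mean an irreducible complex character of a finite quotient. The group $\widehat\Z^\times$ acts on characters by $\chi^\sigma(x)=\chi(x^\sigma)$. Let $\chi$ be a character of a finite quotient $F$ of $G$ with $\chi^\sigma=\chi$. For a prime $p\equiv\sigma\bmod|F|$, the reduction of $\chi$ modulo $p$ is absolutely irreducible and defined over $\F_p$. Thus
\begin{equation}\label{eq:reduce}
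 r^*(G,\F_p,\chi(1))>0\qquad\text{for all primes } p\equiv\sigma\bmod|F|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}\textup{(i)}]
If $G$ is virtually abelian, then \eqref{eq:HW} is a finite product.

Conversely, suppose that $\zeta_G$ has the stated form. Move the factors with exponent $-1$ to the other side and apply Lemma~\ref{lem:serre}. For every large $n$ we find that $M_n(G)(\F_p)=\emptyset$ for almost all $p$. By \eqref{eq:reduce} with $\sigma=1$, the characters of $G$ have bounded degree. So every finite quotient of $G$ has an abelian subgroup of index at most some constant $k$ \cite[Theorem 12.23]{Isaacs}. The intersection of the subgroups of index at most $k$ in $G$ has finite index, and it is abelian by residual finiteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}\textup{(ii)}]
By Lemma~\ref{lem:serre}, for each $n$ we have $r^*(G,\F_p,n)=r^*(N,\F_p,n)$ for almost all $p$.

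\smallskip
\emph{Step 1. There is an integer $C\ge1$ such that for all characters $\chi$ of $G$ and all $\sigma\in\widehat\Z^\times$,}
\begin{equation}\label{eq:divides}
 \chi^\sigma=\chi\quad\Longrightarrow\quad\chi(1)\ \text{\emph{divides}}\ C(\sigma^C-1)^C\ \text{\emph{in}}\ \widehat\Z.
\end{equation}
Let $N_0\trianglelefteq N$ have index $k$ and be nilpotent of class at most $c$, with a cyclic series of length $h$, where $c,h\ge1$. Consider an absolutely irreducible representation of $N$ of dimension $n$ over $\F_p$. Over $\Fbar_p$, its restriction to $N_0$ is a sum of at most $k$ conjugate irreducible representations. Frobenius permutes their classes, so each of them is defined over $\F_q$ with $q=p^{k!}$.

Let $\vartheta$ be one of them. The image $\vartheta(N_0)$ is a finite nilpotent $p'$-group whose centre has order dividing $q-1$. So all its upper central factors have exponent dividing $q-1$, and its order divides $(q-1)^{ch}$. As $\dim\vartheta$ divides this order, $n$ divides $C(p^C-1)^C$ with $C=k!\,ch$.

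Now let $\chi$ be a $\sigma$-fixed character of a finite quotient $F$ of $G$. Apply \eqref{eq:reduce} with a large prime $p\equiv\sigma\bmod|F|$. Then $\chi(1)$ divides $C(p^C-1)^C$. It also divides $|F|$, and \eqref{eq:divides} follows.

\smallskip
\emph{Step 2. Let $G_0\trianglelefteq G$ have finite index and let $\ell$ be a prime. Then the finite quotients of $G_0$ have boundedly many conjugacy classes of elements of order $\ell$.}

Let $\sigma=\sigma_\ell\in\widehat\Z^\times$ have component $\ell+1$ at the primes not dividing $\ell+1$, and $\ell+2$ at the others. Then $\sigma\equiv1\bmod\ell$, and $\sigma^j-1$ generates an open ideal of $\widehat\Z$ for every $j\ge1$.

Let $\vartheta$ be a $\sigma$-fixed character of $G_0$ and put $k=|G:G_0|$. At most $k$ characters of $G$ lie over $\vartheta$, and $\sigma$ permutes them. So they are fixed by $\sigma^{k!}$. By \eqref{eq:divides}, $\vartheta(1)\le D$ for a constant $D$. In the representation affording $\vartheta$, the eigenvalues of each element are permuted by $\sigma$. They are therefore fixed by $\sigma^{D!}$, and so have bounded order. By Burnside's theorem on linear groups of finite exponent, the image has bounded order.

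As $G_0$ is finitely generated, it has only finitely many $\sigma$-fixed characters. By Brauer's permutation lemma, its finite quotients have boundedly many $\sigma$-fixed conjugacy classes. These include all classes of elements of order $\ell$.

\smallskip
\emph{Step 3. Some normal subgroup $G_1$ of finite index in $G$ has soluble image in every finite quotient of $G$.}

Let $D$ bound the number of classes of involutions in finite quotients of $G$. Suppose that a direct product of $k$ non-abelian simple groups is normal in such a quotient. Every factor has even order, and involutions with different numbers of non-trivial coordinates are not conjugate. So $k\le D$.

Let $F$ be a finite quotient of $G$, and let $F_0$ be the image of the intersection of all subgroups of index at most $D$ in $G$. Then $|F:F_0|$ is bounded, and $F_0$ normalises each simple factor $S_i$ of each non-abelian chief factor of $F$. The kernel $R$ of $F_0\to\prod_i\Aut(S_i)$ is soluble and normal in $F$. The image of $F_0$ in $\Aut(S_i)$ is normalised by $S_i$, so it is trivial or contains $S_i$. By the Schreier conjecture, the last term of the derived series of $F_0/R$ is a subdirect product of some of the $S_i$. It is thus a direct product of non-abelian simple groups, and there are at most $D$ of these.

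So the number of non-abelian composition factors of $F$ is bounded. Let $G_1$ be the kernel of a finite quotient for which this number is largest.

\smallskip
\emph{Step 4. Some normal subgroup $G_2$ of finite index in $G$ has only nilpotent finite quotients.}

Let $V$ be a complemented abelian chief factor of a finite quotient of $G$, say an $\ell$-group. Put $T=G/C_G(V)$, so that $V\rtimes T$ is a quotient of $G$. We show that $|T|$ is bounded independently of $V$ and $\ell$.

Every $\psi\in V^*=\Hom(V,\CC^\times)$ extends to $V\rtimes T_\psi$, trivially on the stabiliser $T_\psi$. The extension induces a character of $V\rtimes T$ of degree $|T:T_\psi|$, with values in the $\ell$-th cyclotomic field. Apply \eqref{eq:divides} to the element obtained from $\sigma_2$ by replacing its $\ell$-component with $1$. It shows that the $\ell'$-part of $|T:T_\psi|$ is at most the index $D'$ of the ideal $C(\sigma_2^C-1)^C\widehat\Z$.

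The Fitting subgroup $E$ of $T$ is a normal $\ell'$-subgroup. So its orbits on $V^*$ have length at most $D'$. Decompose $V^*$ into simple $E$-modules, and choose $\psi$ with a non-zero component in each. An element of $Z(E)$ that fixes $\psi$ acts trivially on every summand, so $E_\psi\cap Z(E)=1$. As $E$ is nilpotent, $E_\psi$ is core-free in $E$, and so $|E|\le D'!$. In the soluble radical of $T$, the subgroup $E$ contains its own centraliser. So this radical has bounded order, and its index is at most $|G:G_1|$. Hence $|T|$ is bounded.

It follows that some $G_2\le G_1$, normal and of finite index in $G$, centralises all such $V$. Its image in a finite quotient $F$ of $G$ is soluble and normal, so it also centralises the non-abelian chief factors. The intersection of the centralisers of the non-Frattini chief factors of $F$ is the Fitting subgroup \cite[A.13.8]{DH}. So the image of $G_2$ in $F$ is nilpotent. Every finite quotient of $G_2$ is a quotient of such an image.

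\smallskip
\emph{Step 5. The group $G_2$ is nilpotent.}

Let $P_\ell$ be the pro-$\ell$ completion of $G_2$, and let $U$ be an open normal subgroup of $P_\ell$. The elementary abelian group $U/\Phi(U)$ has a $P_\ell$-invariant series with $d(U)$ steps, where $d(U)$ is the minimal number of generators of $U$. So it contains at least $d(U)$ classes of elements of order $\ell$. By Step 2, $d(U)$ is bounded. Hence $P_\ell$ has finite rank and is linear over $\Q_\ell$ \cite[Chapters 3 and 7]{DDMS}. A finitely generated linear group whose finite quotients are all nilpotent is itself nilpotent \cite[Chapter 4]{Wehrfritz}. This applies to the image of $G_2$ in $P_\ell$, so $P_\ell$ is nilpotent.

Let $c$ be the class of $P_2$. Finitely generated torsion-free nilpotent groups are residually $2$-groups, so $\gamma_{c+1}(G_2)/\gamma_{c+2}(G_2)$ is finite. If $\ell$ does not divide its order, then $P_\ell$ has class at most $c$. Therefore $\widehat{G_2}=\prod_\ell P_\ell$ is nilpotent. As $G_2$ is residually finite, it is nilpotent too.
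\end{proof}

\end{document}
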